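\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\height}{ht}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\PP{\mathbb P}
\def\cO{{\mathcal O}}
\def\BB{{\mathbf B}}
\def\fa{{\mathfrak a}}
\def\fp{{\mathfrak p}}
\def\fA{{\mathfrak A}}
\def\lra{\longrightarrow}

\begin{document}

\title[SUPPORTS OF TOP LOCAL COHOMOLOGY MODULES]{SUPPORTS OF TOP LOCAL
COHOMOLOGY MODULES OF HYPERSURFACES IN CHARACTERISTIC ZERO}
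\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In prime characteristic, the local cohomology module $H^i_{\fa}(R)$ is
known to have closed support when $R$ is a hypersurface, and also when
$\fa$ can be generated by $i$ elements. This paper shows that both
statements are false in equal characteristic zero. Over every field of
characteristic $0$, there is a standard graded factorial hypersurface $R$
with three forms $a,b,c$ for which $H^3_{(a,b,c)}(R)$ has infinitely many
minimal primes. This answers, in that characteristic, a question of
Hochster about complete intersections and a question of Huneke, Katz and
Marley about top local cohomology. Three is the least possible number of
generators.

The construction makes an arbitrary finitely presented group act on a
space of formal sections of a line bundle. Higman's Embedding Theorem then
allows infinitely many relations to be imposed within one finitely
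generated algebra. The relations kill the local cohomology at the generic
point of a line, while a Wronskian argument shows that they fail to do so
at almost all integer points.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}
\label{in}

Let $\fa$ be an ideal of a commutative Noetherian ring $R$. Examples of
A. K. Singh \cite{Si} and M. Katzman \cite{K1} show that $H^i_{\fa}(R)$ can
have infinitely many associated primes. In both, $R$ is a hypersurface and
the module is a {\em top\/} local cohomology module, in the sense that
$\fa$ is generated by $i$ elements. M. Brodmann, Katzman and R. Y. Sharp
\cite{BKS} found the associated primes of each graded component of Singh's
module
$$
H^3_{(U,V,W)}\bigl(\Z[X,Y,Z,U,V,W]/(XU+YV+ZW)\bigr).
$$
These vary irregularly with the degree, but all contain the single
associated prime $(X,Y,Z)$. Thus such examples leave open the question,
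usually attributed to C. Huneke and G. Lyubeznik, of whether
$H^i_{\fa}(R)$ has only finitely many {\em minimal\/} primes, or,
equivalently, whether its support is closed.

Much of the work on this question has concerned the two classes to which
Singh's example belongs. For top local cohomology modules, the support is
closed when $R$ has prime characteristic \cite[Theorem 2.10]{K2}. Huneke,
D. Katz and T. Marley \cite{HKM} proved that $\Supp H^2_{\fa}(R)$ is closed
whenever $\fa$ has cohomological dimension at most $2$, and they reduced the
question for top local cohomology in equal characteristic $0$ to the case
of three generators. For hypersurfaces of prime characteristic, all local
cohomology modules of $R$ have closed support, by a theorem of M. Hochster
and L. N\'u\~nez-Betancourt \cite{HN} and of Katzman and W. Zhang
\cite{KZ}. Hochster \cite[Question 2]{Ho} asked about complete
intersections in general, and M. Gintz and Zhang \cite{GZ} settled the case
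of codimension $2$ in prime characteristic.

Recently, B. Bhatt and L. Ma \cite{BM} showed that the answer to the
unrestricted question is negative. Their modules have the form
$H^2_{\fa}(R)$ and so, by the result of \cite{HKM} just quoted, are not top
local cohomology modules. As far as we know, the questions for top local
cohomology, for complete intersections, and even for hypersurfaces have all
remained open in equal characteristic $0$.

The main result of this paper, Theorem \ref{main}, answers these three
questions negatively by means of one example. For every field $k$ of
characteristic $0$, we produce a standard graded factorial hypersurface
$$
R = k[X_0,\ldots,X_e,U_1,\ldots,U_s]/(\varphi_1(X)U_1+\cdots+\varphi_s(X)U_s)
$$
and forms $a,b,c \in R$ such that
$$
\Supp_R H^3_{(a,b,c)}(R) \quad \mbox{has infinitely many minimal members.}
$$
The same holds after localization or completion at the homogeneous maximal
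ideal. The example is not small, and we make no attempt to estimate its
dimension.

In \S\S \ref{pf} and \ref{fs}, we reduce the problem to that of finding a
finite system of linear equations, in formal sections of line bundles on a
family of varieties with parameter $t$, which is soluble for infinitely
many integers $t$ but not for generic $t$. In \S \ref{gr}, we show that
analytic continuation along a union of linear spaces gives an action of any
finitely presented group on formal sections. This will allow us to use
finitely presented modules over group rings as coefficients. In
\S\S \ref{ps} and \ref{mo}, we construct a suitable family of surfaces and a
suitable module, and \S \ref{ex} combines them.

Several ingredients come from earlier work. Projective varieties built from
linear spaces, with prescribed fundamental group, occur as exceptional
fibres in work of M. Kapovich and J. Koll\'ar \cite{KK}, which builds on
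work of C. Simpson. The continuation rests on a Lefschetz theorem of
R. Hartshorne \cite{Ha}. The passage to three generators is the one used in
\cite{HKM}. The relations of \S \ref{mo} are in the spirit of Hochster's
forcing algebras, and of P. Roberts' example \cite{Ro}, which shows that in
characteristic $0$ one can kill the first \v{C}ech class of a top local
cohomology module without killing the module.

\section{\bf Modules of partial fractions}
\label{pf}

\begin{ntn}\label{pf.1}
Throughout the paper, $t$ is an indeterminate, $K := \Q(t)$, and $k$ is a
field of characteristic $0$. The dual of a vector space $V$ is denoted by
$V^{\vee}$.

We say that a module $M$ over a $\Q[t]$-algebra is {\em scattered\/} if
$M \otimes_{\Q[t]} K = 0$ and $M \neq (t-n)M$ for infinitely many
$n \in \Z$. By a {\em module of partial fractions\/} over a Noetherian
domain $A$, we mean a module of the form
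$$
M = (A_f)^m \Big/ \sum_{a=1}^r v_a A_{g_a},
$$
where $0 \neq f \in A$, the $g_a \in A$ are divisors of $f$, and
$v_a = (v_{a1},\ldots,v_{am}) \in \Z^m$.
\end{ntn}

\begin{lem}\label{pf.2}
The support of a scattered module $M$ over a Noetherian $\Q[t]$-algebra has
infinitely many minimal members.
\end{lem}

\begin{proof}
As $M$ is a torsion $\Q[t]$-module, every prime in $\Supp M$ contracts to a
maximal ideal of $\Q[t]$. If $M \neq (t-n)M$, then the $(t-n)$-primary
component of $M$ is non-zero, and so some member of $\Supp M$ contracts to
$(t-n)$. A minimal member contained in it has the same contraction.
\end{proof}

\begin{lem}\label{pf.3}
Let $M$ be a module of partial fractions over $A$. There are a polynomial
ring $A'$ over $A$ and $h_0,\ldots,h_3 \in A'$ such that
$H^4_{(h_0,\ldots,h_3)}(A')$ is, as an $A$-module, a direct sum of
homomorphic images of $M$, one of which is $M$ itself.
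\end{lem}

\begin{proof}
Use the notation of \ref{pf.1}. Form the cell complex with one vertex,
$1$-cells $e_1,\ldots,e_r$, and $m$ cells of dimension $2$, the $b$-th of
which is attached along $e_1^{v_{1b}}\cdots e_r^{v_{rb}}$. Subdivide it to
obtain a finite simplicial complex $\Theta$, with vertex set $V$. For
$\sigma \in \Theta$, let $g_{\sigma}$ be $1$, $g_a$ or $f$, according as the
interior of $\sigma$ lies in the $0$-cell, in the open cell $e_a$, or in an
open $2$-cell. We include $\emptyset$ in $\Theta$, and set
$g_{\emptyset} := 1$. Note that $g_{\tau}$ divides $g_{\sigma}$ when
$\tau \subseteq \sigma$. Set
$$
A' := A[y_w : w \in V], \qquad
m_{\sigma} := g_{\sigma}\prod_{w \notin \sigma} y_w, \qquad
h_i := \sum_{\sigma \in \Theta,\ |\sigma| = i} m_{\sigma}
\quad (0 \leq i \leq 3).
$$
Since $m_{\sigma \cap \tau}$ divides $m_{\sigma}m_{\tau}$, induction on
$|\sigma|$ shows that a prime which contains the $h_i$ contains all the
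$m_{\sigma}$. (This is the argument of Schmitt and Vogel \cite{SV}.) Hence
the module in question is $H^3(\Omega,\cO_{\Omega})$, where $\Omega$ is the
union of the open sets $\Spec A'_{m_{\sigma}}$.

The tensor product over $A$ of the complexes
$A[y_w^{\pm 1}] \to A[y_w^{\pm 1}]/A[y_w]$ is a resolution of $A'$. Its
$i$-th term is $\bigoplus_{\sigma \subseteq V, |\sigma| = i} C_{\sigma}$,
where $C_{\sigma}$ has as an $A$-base the Laurent monomials in which each
$y_w$ with $w \in \sigma$ has negative exponent. For $\tau \in \Theta$, the
module $(C_{\sigma})_{m_{\tau}}$ is $(C_{\sigma})_{g_{\tau}}$ if
$\sigma \subseteq \tau$, and is zero otherwise. The \v{C}ech complex
therefore shows that $C_{\sigma}$ has no higher cohomology on $\Omega$, and
that its module of sections is $(C_{\sigma})_{g_{\sigma}}$ if
$\sigma \in \Theta$ and zero if not.

We can thus calculate $H^3(\Omega,\cO_{\Omega})$ from this resolution, one
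multidegree at a time. If $W \subseteq V$ is the set of places at which the
multidegree is negative, then the corresponding component is the cokernel
$M_W$ of the simplicial coboundary
$$
\bigoplus_{\tau \in \Theta,\ \tau \subseteq W,\ |\tau| = 2} A_{g_{\tau}} \lra
\bigoplus_{\sigma \in \Theta,\ \sigma \subseteq W,\ |\sigma| = 3} A_f.
$$
Projection gives an epimorphism $M_V \to M_W$. In $M_V$, the edges interior
to a $2$-cell identify the summands belonging to its coherently oriented
triangles, and this leaves $(A_f)^m$. Each edge in $e_a$ then contributes
the relations $v_aA_{g_a}$. Hence $M_V \cong M$.
\end{proof}

\begin{prop}\label{pf.4}
Suppose that there is a scattered module of partial fractions over a domain
which is finitely generated over $\Q[t]$. Then there are a standard graded
factorial hypersurface $R$ over $k$ and forms $a,b,c \in R$ such that
$\Supp H^3_{(a,b,c)}(R)$ has infinitely many minimal members.
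\end{prop}

\begin{proof}
Lemma \ref{pf.3} provides a scattered module
$T := H^4_{(h_0,\ldots,h_3)}(A')$. Write $A'$ as a quotient of
$\Q[X_1,\ldots,X_e]$ in such a way that $X_1$ maps to $t$, and let
$\fp \subset S := \Q[X_0,\ldots,X_e]$ be the homogenization of the kernel.
By including indeterminates which map to zero, we arrange that
$\height \fp \geq 3$. Let $\mathbf h$ be a sequence of four forms of
positive degree in $S$ which dehomogenize to representatives of the $h_i$.
Choose forms $\varphi_1,\ldots,\varphi_s$ of one degree which generate $\fp$
up to radical, with repetitions if necessary so that $3$ divides $s+4$. Set
$$
R := S[U_1,\ldots,U_s]/(\varphi_1U_1+\cdots+\varphi_sU_s).
$$
We show that $R \otimes_{\Q} k$ has the required properties.

The locus where all the $\varphi_i$ vanish has codimension at least $2$ in
the hypersurface $\Spec (R \otimes k)$. Its complement is a vector bundle
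over an open subset of an affine space. Hence $R \otimes k$ is a normal
domain with trivial class group.

Grade $H^s_{(U)}(R)$ by degree in the $U_i$. As in \cite[\S 2]{BKS}, its
components are finitely generated $S$-modules, and that of degree $-s$ is
$S/(\varphi_1,\ldots,\varphi_s)$. Each component is annihilated by a power
of $\fp$, because $(U)R_{\varphi_i}$ can be generated by $s-1$ elements.
Moreover, with $t$ acting as $X_1/X_0$,
$$
H^{s+4}_{(\mathbf h,U)}(R) \cong H^4_{(\mathbf h)}(S) \otimes_S H^s_{(U)}(R)
\quad \mbox{and} \quad
\bigl(H^4_{(\mathbf h)}(S) \otimes_S S/\fp\bigr)_{X_0} \cong T[X_0^{\pm 1}].
$$
Filter the components by powers of $\fp$. Right exactness shows that
$H^{s+4}_{(\mathbf h,U)}(R)_{X_0}$ is a torsion $\Q[t]$-module which has
$T[X_0^{\pm 1}]$ as a homomorphic image. It is therefore scattered, and
remains so on extension of scalars to $k$. By Lemma \ref{pf.2},
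$H^{s+4}_{(\mathbf h,U)}(R \otimes k)$ has infinitely many minimal primes.

It remains to reduce the number of generators. Let $I$ be generated by the
three $2 \times 2$ minors of a $2 \times 3$ matrix of indeterminates
$z_1,\ldots,z_6$. By \cite[Example 6.1]{Wa},
$H^3_I(\Q[z]) \cong H^6_{(z)}(\Q[z])$. Top local cohomology commutes with
arbitrary base change, and the top local cohomology for the concatenation of
two sequences is the tensor product of those for the two sequences. We may
therefore replace any six of our $s+4$ forms by three minors without
changing the module. If the six are first replaced by powers which have a
common degree, then the minors are forms. Repeat this until three forms are
left.
\end{proof}

\section{\bf Linear equations in formal sections}
\label{fs}

\begin{ntn}\label{fs.1}
Let $X$ be a smooth, geometrically irreducible, projective variety of
dimension $d$ over $k$. For a line bundle $L$ on $X$ and a closed subset
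$Y \neq X$ with ideal sheaf $\mathcal I$, set
$$
B(Y,L) := \varprojlim_m H^0(X,L/\mathcal I^mL), \qquad
D(Y,L) := \varinjlim_m H^0(X,L/\mathcal I^mL)^{\vee}.
$$
Thus $B(Y,L) = D(Y,L)^{\vee}$ is the space of {\em formal sections\/} of $L$
along $Y$. We shall use the following standard facts.
\begin{enumerate}
\item[(a)] By Serre duality,
$D(Y,L) \cong H^d_Y(X,\omega_X \otimes L^{-1})$, naturally in $Y$.
\item[(b)] By the Theorem on Formal Functions,
$B(\pi^{-1}Y,\pi^*L) = B(Y,L)$ for every birational morphism
$\pi : X' \to X$ of smooth projective varieties.
\item[(c)] A non-zero homomorphism $L \to L'$ induces an injection
$B(Y,L) \to B(Y,L')$. Every line bundle admits such a homomorphism to some
positive power of any given big line bundle.
\item[(d)] On a product, the K\"unneth formula gives
$$B(Y \times Y',L \boxtimes L') = \Hom_k\bigl(D(Y',L'),B(Y,L)\bigr).$$
\end{enumerate}

A {\em system\/} on $X$ consists of finitely many closed subsets
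$Y_a, Z_b \neq X$, together with integers $c_{ba}$ such that $c_{ba} = 0$
unless $Z_b \subseteq Y_a$. A {\em solution in $L$\/} is a family of
elements $s_a \in B(Y_a,L)$ such that
$$
\sum_a c_{ba}\, s_a|_{Z_b} = 0 \quad \mbox{in } B(Z_b,L)
\quad \mbox{for all } b.
$$
The system is {\em soluble\/} if it has a non-zero solution in some line
bundle. By (b) and (c), solubility is unaffected when the closed subsets are
replaced by their inverse images under a morphism $\pi$ as in (b).
\end{ntn}

\begin{prop}\label{fs.2}
Let $\mathcal X$ be a smooth projective family, with geometrically
irreducible fibres, over a non-empty open subset of $\Spec \Q[t]$. Suppose
given closed subsets $Y_a,Z_b$ of $\mathcal X$, containing no fibre, and
integers $c_{ba}$ which vanish unless $Z_b \subseteq Y_a$. Assume that the
resulting system is insoluble on the generic fibre, but is soluble on the
fibre $t = n$ for infinitely many $n \in \Z$. Then the hypothesis of
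Proposition\/ {\rm \ref{pf.4}} is satisfied.
\end{prop}

\begin{proof}
Let $d$ be the dimension of the fibres. Apply resolution of singularities
\cite{Hir} and Bertini's Theorem to the generic fibre, and shrink the base.
We may then assume that there are divisors $E_1,\ldots,E_r$, smooth and with
normal crossings over the base, such that each $Y_a$ and each $Z_b$ is a
union of some of them, and such that $E_1,\ldots,E_{d+1}$ are ample. Set
$E := \sum_i E_i$. For $\sigma \subseteq \{1,\ldots,r\}$ with
$|\sigma| \leq d$, the complement of $\bigcup_{i \notin \sigma}E_i$ is
affine.

First work on a fibre $X$, and set
$$
\mathcal C_{\sigma} := \cO_X(*E)\Big/\sum_{i \in \sigma}\cO_X(*(E-E_i)),
$$
where $*$ allows poles of all orders. The tensor product of the complexes
$\cO_X(*E_i) \to \cO_X(*E_i)/\cO_X$ has $p$-th term
$\bigoplus_{|\sigma| = p}\mathcal C_{\sigma}$. It is a resolution of
$\cO_X$, as one sees by using local equations of the $E_i$ as coordinates.
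If $|\sigma| > d$, then $\mathcal C_{\sigma} = 0$. Otherwise,
$\mathcal C_{\sigma}$ and the sheaves in its definition are direct images of
quasi-coherent sheaves on the affine open set just mentioned.

Let $Y = \bigcup_{i \in I}E_i$. A local equation for $Y$ acts locally
nilpotently on $\mathcal C_{\sigma}$ if $\sigma$ meets $I$, and bijectively
if not. Therefore, for every line bundle $L$,
\begin{equation}\label{eq.1}
H^d_Y(X,L) = \Coker\Bigl(
\bigoplus_{\substack{|\tau| = d-1\\ \tau \cap I \neq \emptyset}}
H^0(\mathcal C_{\tau} \otimes L) \lra
\bigoplus_{\substack{|\sigma| = d\\ \sigma \cap I \neq \emptyset}}
H^0(\mathcal C_{\sigma} \otimes L)\Bigr),
\end{equation}
naturally in $Y$. Here $H^0(\mathcal C_{\sigma} \otimes L)$ is the quotient
of $H^0(L(*E))$ by $\sum_{i \in \sigma}H^0(L(*(E-E_i)))$, and the non-zero
components of the map are induced by $\pm 1$ on $H^0(L(*E))$.

Now consider the domain
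$\widetilde A := \bigoplus_{u \in \Z^r}H^0(\mathcal X,\cO(\sum_i u_iE_i))$.
Let $f_i \in \widetilde A$ be the canonical section of $\cO(E_i)$, and let
$f := f_1 \cdots f_r$. The rings $\widetilde A_f$ and $\widetilde A_{f/f_i}$
are the coordinate rings of torus bundles over affine open subsets of
$\mathcal X$, and so are finitely generated over $\Q[t]$. Choose a finitely
generated $\Q[t]$-subalgebra $A$ of $\widetilde A$ which contains the $f_i$
and has the same localizations at $f$ and at the $f/f_i$.

Define $M(Y)$ by the right-hand side of (\ref{eq.1}), with
$A_f/\sum_{i \in \sigma}A_{f/f_i}$ in place of
$H^0(\mathcal C_{\sigma} \otimes L)$ and likewise for $\tau$. Set
$$
M := \Coker\Bigl(\bigoplus_b M(Z_b) \xrightarrow{\ (c_{ba})\ }
\bigoplus_a M(Y_a)\Bigr).
$$
This is a module of partial fractions over $A$. Cokernels, and sections over
affine open sets, commute with passage to a fibre $X$. Thus, by
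\ref{fs.1}(a), the dual of the corresponding fibre of $M$ is the product,
over $u \in \Z^r$, of the spaces of solutions in
$\omega_X(-\sum_i u_iE_i)$. Since $E_1$ is ample, every line bundle embeds
in one of these. Hence that fibre of $M$ is non-zero if and only if the
system on $X$ is soluble, and so $M$ is scattered.
\end{proof}

\section{\bf Actions of finitely presented groups on formal sections}
\label{gr}

\begin{ntn}\label{gr.1}
Let $G$ be a finitely presented group. It is classical that $G$ is the
fundamental group of a closed connected smooth $4$-manifold; let $\Delta$ be
a triangulation of such a manifold. Let $\PP$ be the projective space over
$\Q$ whose coordinates $z_v$ are indexed by the vertices of $\Delta$. For a
simplex $\sigma$, let $\Gamma_{\sigma} \subseteq \PP$ be the linear space on
which $z_v = 0$ for all $v \notin \sigma$, and let
$\Sigma := \bigcup_{\sigma \in \Delta}\Gamma_{\sigma}$. Let
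$m_1,\ldots,m_e$ be monomials which generate the ideal of $\Sigma$.

Let $\mathbb T \to \PP$ be the total space of a direct sum of copies of
$\cO(-1)$ indexed by the pairs $(j,v)$, and let $s_{jv}$ be the tautological
sections of $\cO_{\mathbb T}(-1)$. Note that $\mathbb T$ is closed in the
product of $\PP$ with an affine space. Define $X^{\circ} \subseteq \mathbb T$
by the equations
$$
m_j = \sum_v s_{jv}z_v^{1+\deg m_j} \qquad (1 \leq j \leq e).
$$
Where $z_v \neq 0$, these can be solved for $s_{1v},\ldots,s_{ev}$. Thus
$X^{\circ}$ is a bundle of affine spaces over $\PP$, and so is smooth and
geometrically irreducible. Its scheme-theoretic intersection with the zero
section is $\Sigma$. Let $X_G$ be a smooth projective compactification of
$X^{\circ}$. We regard $\Sigma$ and the $\Gamma_{\sigma}$ as closed subsets
of $X_G$.
\end{ntn}

\begin{lem}\label{gr.2}
Let $L$ be a line bundle on $X_G \otimes k$, and let $\tau \subseteq \sigma$
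be simplices of positive dimension. Then the restriction
$B(\Gamma_{\sigma},L) \to B(\Gamma_{\tau},L)$ is bijective.
\end{lem}

\begin{proof}
We may assume that $\tau \neq \sigma$. Let $q := \dim \sigma$, and use a
circumflex for completion along $\Gamma_{\tau}$. The variety
$\Gamma_{\sigma} \setminus \Gamma_{\tau}$ is covered by at most $q-1$ affine
open sets, and so its coherent cohomology vanishes in degrees $\geq q-1$. By
\cite[Chapter III, Theorem 3.4]{Ha}, this implies that, for every locally
free sheaf $\mathcal E$ on $\Gamma_{\sigma}$, the map
$H^i(\mathcal E) \to H^i(\widehat{\mathcal E})$ is bijective for $i = 0$ and
injective for $i = 1$.

Let $\mathcal I$ be the ideal of $\Gamma_{\sigma}$ in $X_G \otimes k$. Each
$\mathcal I^mL/\mathcal I^{m+1}L$ is locally free on $\Gamma_{\sigma}$.
Induction and the Five Lemma therefore show that
$H^0(L/\mathcal I^mL) \to H^0(\widehat L/\mathcal I^m\widehat L)$ is
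bijective for all $m$. Now take the inverse limit over $m$.
\end{proof}

\begin{ntn}\label{gr.3}
Let $\widetilde{\Delta}$ be the universal cover of $\Delta$, and let
$\mathcal P$ be the partially ordered set of its simplices of positive
dimension. For $\sigma \in \mathcal P$, write $\Gamma_{\sigma}$ for the
linear space attached to the image of $\sigma$ in $\Delta$. Let $\BB(L)$ be
the space of families $(b_{\sigma})_{\sigma \in \mathcal P}$, with
$b_{\sigma} \in B(\Gamma_{\sigma},L)$, which are compatible with
restriction. The group $G$ acts on $\BB(L)$ by
$(\gamma b)_{\sigma} = b_{\gamma^{-1}\sigma}$.

The order complex of $\mathcal P$ is a deformation retract of the complement
of the vertices in the $4$-manifold $|\widetilde{\Delta}|$, and so is
connected and simply connected. By Lemma \ref{gr.2}, the spaces
$B(\Gamma_{\sigma},L)$ form a local system on it. Consequently, {\em a
compatible family indexed by a non-empty connected subset of $\mathcal P$
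extends uniquely to an element of $\BB(L)$.}
\end{ntn}

\begin{prop}\label{gr.4}
There is a line bundle $L_0$ on $X_G$ such that
$\Hom_G(\mathcal N,\BB(L_0)) \neq 0$ for every non-zero $\Q[G]$-module
$\mathcal N$.
\end{prop}

\begin{proof}
For a simplex $\sigma$ of $\widetilde{\Delta}$, let $X_{\sigma}$ be the
affine open subset of $X^{\circ}$ on which $z_v \neq 0$ for every vertex $v$
of the image of $\sigma$. For a coherent sheaf $\mathcal F$ on $X^{\circ}$
supported on $\Sigma$, set
$$
C^p(\mathcal F) := \Hom_G\Bigl(\mathcal N,
\prod_{\sigma \in \widetilde{\Delta},\ \dim\sigma = p}
\mathcal F(X_{\sigma})\Bigr),
$$
with the \v{C}ech differential determined by an ordering of the vertices of
$\Delta$. As $G$ permutes the simplices freely, $C^p(\mathcal F)$ is a
product of spaces $\Hom_{\Q}(\mathcal N,\mathcal F(X_{\sigma}))$, one for
each orbit, and so is exact in $\mathcal F$.

Suppose that $\mathcal F$ is supported on a single $\Gamma_{\tau}$, where
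$\tau \in \Delta$. Only the simplices over faces of $\tau$ contribute, and
these make up disjoint copies of $\tau$, permuted simply transitively by
$G$. In this case, therefore,
\begin{equation}\label{eq.2}
H^i(C^{\bullet}(\mathcal F)) \cong
\Hom_{\Q}(\mathcal N,H^i(X^{\circ},\mathcal F)) \quad \mbox{for all } i.
\end{equation}

Let $\mathcal I$ be the ideal of $\Sigma$ in $X^{\circ}$. Since $\Sigma$ is
cut out by the zero section,
$\mathcal G := \bigoplus_{m \geq 0}\mathcal I^m/\mathcal I^{m+1}$ is a
finitely generated graded module over the symmetric algebra whose spectrum
is $\mathbb T$. Let $\Gamma_1,\ldots,\Gamma_r$ be the components of
$\Sigma$, with ideals $\fa_1,\ldots,\fa_r$ in $\cO_{\PP}$. Then
$\fa_1 \cdots \fa_r\mathcal G = 0$, and each
$$
\mathcal G_i := \fa_1\cdots\fa_{i-1}\mathcal G/\fa_1\cdots\fa_i\mathcal G
\qquad (1 \leq i \leq r)
$$
defines a coherent sheaf on $\mathbb T$. Since $\mathbb T$ is projective
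over an affine scheme, Serre's Vanishing Theorem gives $l \geq 0$ such that
$H^1(\mathbb T,\mathcal G_i(l)) = 0$ for all $i$. Thus $H^1$ vanishes for
every graded component of every $\mathcal G_i(l)$.

Let $L_0$ extend $\cO_{X^{\circ}}(l)$ to $X_G$. We have refined the
$\mathcal I$-adic filtration to a chain of ideals
$\mathcal J_1 \supseteq \mathcal J_2 \supseteq \cdots$ in which
$\mathcal J_1$ defines $\Gamma_1$ and each
$\mathcal J_mL_0/\mathcal J_{m+1}L_0$ is supported on one component and has
zero $H^1$. By (\ref{eq.2}), the inverse system
$H^0(C^{\bullet}(L_0/\mathcal J_mL_0))$ has surjective maps, and its first
term is $\Hom_{\Q}(\mathcal N,H^0(\Gamma_1,\cO(l))) \neq 0$. Lift a non-zero
element of this term to the inverse limit.

The result assigns to each element of $\mathcal N$, equivariantly, a section
of $L_0$ on the completion of $X_v$ along $\Sigma$ for every vertex $v$ of
$\widetilde{\Delta}$. The sections at adjacent vertices agree on overlaps.
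For $\sigma \in \mathcal P$, those at the vertices of $\sigma$ therefore
patch to give an element of $B(\Gamma_{\sigma},L_0)$. We obtain a
$G$-homomorphism $\mathcal N \to \BB(L_0)$, and restriction to $\Gamma_1$
shows that it is non-zero.
\end{proof}

\section{\bf Eight spaces of power series}
\label{ps}

\begin{ntn}\label{ps.1}
Let $x,y$ be affine coordinates on $\PP^2_k$, with origin $o$. We identify
$\cO(N)$ with the sheaf of rational functions having a pole of order at most
$N$ at infinity, and use the same symbol for its inverse images. Thus
$B(o,\cO(N)) = k[[x,y]]$. For $c \in k$ and $j = 1,2,3$, set
$$
\ell_j(c) := y - jcx, \qquad \ell_{j+3}(c) := x - jcy.
$$
For $N \geq 1$ and $1 \leq j \leq 6$, let $W_j(c,N) \subseteq k[[x,y]]$
consist of the series whose component of degree $d$ is divisible by
$\ell_j(c)^{\lceil 3(d-N)/5 \rceil}$ for every $d > N$.
\end{ntn}

\begin{lem}\label{ps.2}
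For $1 \leq j \leq 6$, there are a smooth projective surface $F_j$, a
birational morphism $F_j \to \PP^2$ which is an isomorphism over $o$, and a
curve $Y_j \subset F_j$ through $o$, such that expansion at $o$ maps
$B(Y_j,\cO(N))$ isomorphically onto $W_j(c,N)$ for all $N \geq 1$. These are
the fibres at $t = c$ of families over $\Q[t]$.
\end{lem}

\begin{proof}
Write $\ell := \ell_j(c)$, and let $u := x$ if $j \leq 3$ and $u := y$
otherwise. Regard $\PP^2$ as a toric surface by means of the coordinates
$u,\ell$. Let $F_j$ correspond to a smooth subdivision of its fan in which
$(1,0)$, $(0,1)$, $(-1,1)$, $(-3,2)$ are consecutive rays, and let $Y_j$ be
the union of the curves which correspond to $(0,1)$ and $(-1,1)$.

The connected curve $Y_j$ is covered by the three charts determined by these
four rays. On decomposing the sections over its thickenings under the torus,
we see that $B(Y_j,\cO(N))$ is the product of the lines $ku^a\ell^b$ for
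which $u^a\ell^b$ is a section of $\cO(N)$ on all three charts. The
conditions for this are
$$
a \geq 0, \qquad b \geq 0, \qquad -a+b \geq -N, \qquad -3a+2b \geq -3N.
$$
The third follows from the second and fourth, and the fourth says that
$5b \geq 3(a+b-N)$.
\end{proof}

We need two further spaces, which contain no polynomials other than $0$.

\begin{ntn}\label{ps.3}
Let $q := 1+y-x^2$ and $p := yq$. The line $y = 0$ and the conic $q = 0$
meet at the two points $o_{\pm} := (\pm 1,0)$. Blow up repeatedly, following
the strict transforms, at the point at infinity of the line, and at $(0,-1)$
and the point at infinity of the conic. After finitely many steps we reach a
surface $F_7$, with strict transforms $Y_7'$ and $Y_7''$ of the line and the
conic, on which $y$, $p$ and $xp$ are regular along $Y_7'$ and vanish there,
while $q/x^2$, $p$ and $xp$ are regular along $Y_7''$ and vanish there.

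Consider the pairs
$(s',s'') \in B(Y_7',\cO(N)) \oplus B(Y_7'',\cO(N))$ such that
\begin{equation}\label{eq.3}
s'|_{o_+} = s''|_{o_+} \quad \mbox{and} \quad s'|_{o_-} = -s''|_{o_-}
\end{equation}
as formal sections. Let $W_7(c,N) \subseteq k[[x,y]]$ be the set of
expansions at $o$ of the $s'$ which occur. (It is independent of $c$.)
Define $F_8$, $Y_8'$, $Y_8''$ and $W_8(c,N)$ by interchanging $x$ and $y$.
\end{ntn}

\begin{lem}\label{ps.4}
Let $N \geq 1$, and write $W_j := W_j(c,N)$.
\begin{enumerate}
\item[(i)] A pair which satisfies {\rm (\ref{eq.3})} is determined by the
expansion of $s'$ at $o$.
\item[(ii)] Neither $W_7$ nor $W_8$ contains a non-zero polynomial.
\item[(iii)] $W_7 + W_8 = k[[x,y]]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A formal section along a smooth irreducible curve is determined by its
expansion at any one point.

(ii) Suppose that $s'$ expands to a polynomial $P$; we may increase $N$ so
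that $N \geq \deg P$. Then $s' = P$, and (\ref{eq.3}) gives both $s'' = P$
and $s'' = -P$.

(iii) For an arbitrary power series $\Phi$ in two variables, the binomial
series defines formal sections
$$
s' := \Phi(p,xp)\,(1+y)^{1/2}, \qquad
s'' := \Phi(p,xp)\,x\,(1+q/x^2)^{1/2}
$$
of $\cO(1)$ along $Y_7'$ and $Y_7''$. At $o_{\pm}$, the two factors which
multiply $\Phi(p,xp)$ are square roots of $1+y$, with constant terms $1$ and
$\pm 1$ respectively. Hence (\ref{eq.3}) holds, and
$(1+y)^{1/2}k[[p,xp]] \subseteq W_7$. For $a \leq b$, the series
$(1+y)^{1/2}p^{b-a}(xp)^a$ has initial form $x^ay^b$. The corresponding
series in $W_8$ supply the monomials with $a \geq b$, and the claim follows
by successive approximation.
\end{proof}

\section{\bf Construction of a finitely presented module}
\label{mo}

\begin{ntn}\label{mo.1}
Let $\Pi$ be a $\Q$-space with subspaces $\Pi_1,\ldots,\Pi_8$. We say that a
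$\Q$-linear map $g : \Pi \to k[[x,y]]$ is {\em $(c,N)$-admissible\/} if
$g(\Pi_j) \subseteq W_j(c,N)$ for all $j$. The aim of this section is to
find $\Pi$ with the following two properties.
\begin{enumerate}
\item[(A)] For every $N$, each $(t,N)$-admissible map $\Pi \to K[[x,y]]$ is
zero.
\item[(B)] For every integer $n \geq 2$, there is, for some $N$, a non-zero
$(n,N)$-admissible map $\Pi \to \Q[[x,y]]$.
\end{enumerate}

Unadorned tensor products are over $\Q$. Let $V_e$ be the space of forms of
degree $e$ in $\Q[x,y]$. For an integer $n \geq 2$, let
$P_{j,e}(n) \subseteq V_e$ consist of the multiples of
$\ell_j(n)^{\lceil 3e/5 \rceil}$; thus $P_{j,e}(n) \subseteq W_j(n,N)$ for
all $N$. Up to scalars, $\ell_j(n) = y - z_jx$, where $z_1,\ldots,z_6$ are
distinct rational numbers.

Identify $V_e^{\vee}$ with the space of polynomials in $z$ of degree at most
$e$, by sending $\mu$ to $\mu((y-zx)^e)$. On expanding
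$((y-z_jx)-(z-z_j)x)^e$, we see that
\begin{equation}\label{eq.4}
\mbox{if $\mu(P_{j,e}(n)) = 0$, then $\mu$ vanishes at $z_j$ to order
greater than $2e/5$.}
\end{equation}

Finally, a finite-dimensional $\Q$-space $E$ with subspaces
$E_1,\ldots,E_6$ will be called {\em balanced\/} if, for every quotient
$\overline E$ of $E \otimes \overline{\Q}$, the images $\overline E_j$ of
the $E_j \otimes \overline{\Q}$ satisfy
$\sum_j \dim \overline E_j \geq \frac{8}{3}\dim \overline E$. This implies
that $E = \sum_j E_j$.
\end{ntn}

\begin{lem}\label{mo.2}
Let $(E;E_1,\ldots,E_6)$ be balanced. Then
$$
E \otimes V_e = \sum_{j=1}^6 E_j \otimes P_{j,e}(n)
\quad \mbox{for all } n \geq 2 \mbox{ and all } e > 40\dim E.
$$
\end{lem}

\begin{proof}
If not, there is a non-zero linear map $\theta : E \to V_e^{\vee}$ such that
$\theta(E_j)$ annihilates $P_{j,e}(n)$ for each $j$. Set
$r := \dim\theta(E)$ and $r_j := \dim\theta(E_j)$. Since the characteristic
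is $0$, the Wronskian of a base of $\theta(E)$ is a non-zero polynomial, of
degree at most $re$. By using a base which contains a base of
$\theta(E_j)$, we see from (\ref{eq.4}) that the Wronskian vanishes at $z_j$
to order at least $r_j(2e/5-r)$. Hence
$re \geq \frac{8}{3}r(2e/5-r)$. This gives $e \leq 40r$, a contradiction.
\end{proof}

\begin{ntn}\label{mo.3}
For $d \geq 0$ and $1 \leq j \leq 6$, let $J_{j,d}$ be the
$\Q[t]$-submodule of $V_d^{\vee}[t]$ which annihilates the multiples of
$\ell_j(t)^{\lfloor d/2 \rfloor+1}$ in $V_d[t]$. Let $KJ_{j,d}$ be its span
in $V_d^{\vee} \otimes K$.

Since $\ell_j(t)$ is part of a base of $V_1[t]$, the module $J_{j,d}$ is a
direct summand, and its formation commutes with specialization of $t$. At
$t = 0$, the modules $J_{1,d},J_{2,d},J_{3,d}$ all specialize to one
subspace $J'$ of $V_d^{\vee}$, and $J_{4,d},J_{5,d},J_{6,d}$ all specialize
to one subspace $J''$. No non-zero form of degree $d$ is divisible by
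$(xy)^{\lfloor d/2 \rfloor+1}$, and so $J'+J'' = V_d^{\vee}$.
\end{ntn}

\begin{lem}\label{mo.4}
Let $0 \neq \lambda \in V_d^{\vee}$. There is a balanced
$(E;E_1,\ldots,E_6)$ with
$\lambda \in E \subseteq V_d^{\vee} \otimes K$ and $E_j \subseteq KJ_{j,d}$
for all $j$.
\end{lem}

\begin{proof}
Let $F \subseteq V_d^{\vee}[t]$ consist of the elements of degree at most
$m$ in $t$, and let $F_j := F \cap J_{j,d}$. For $j \leq 3$, the module
$J_{j,d}+J_{j+3,d}$ has full rank by \ref{mo.3}, and so contains
$\delta V_d^{\vee}$ for some non-zero $\delta \in \Q[t]$. On multiplying by
powers of $t$, we see that the codimension of $F_j+F_{j+3}$ in $F$ is at
most a constant $C$ which is independent of $m$. Fix $m \geq 9C$.

We use an argument of Harder--Narasimhan type. For a subspace $H$ of
$F \otimes \overline{\Q}$, set
$$
\chi(H) := \sum_{j=1}^6 \dim\bigl(H \cap (F_j \otimes \overline{\Q})\bigr)
- \tfrac{8}{3}\dim H.
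$$
Since $\chi(H+H')+\chi(H \cap H') \geq \chi(H)+\chi(H')$, there is a largest
subspace at which $\chi$ attains its maximum. It is stable under the Galois
group, and so is extended from a subspace $H_0$ of $F$. Comparison with its
subspaces shows that $(H_0;H_0 \cap F_1,\ldots,H_0 \cap F_6)$ is balanced.

Let $r := \dim F/H_0$. Comparison with $F$ shows that the dimensions of the
images of the $F_j$ in $F/H_0$ have sum at most $8r/3$. On the other hand,
each of the three pairs $F_j,F_{j+3}$ contributes at least $r-C$ to this
sum. Hence $r \leq 9C \leq m$, and so $H_0$ contains $\psi\lambda$ for some
non-zero $\psi \in \Q[t]$ of degree at most $m$. Take $E := \psi^{-1}H_0$
and $E_j := \psi^{-1}(H_0 \cap F_j)$.
\end{proof}

\begin{lem}\label{mo.5}
For all $d,e \geq 0$ and all integers $n \geq 2$,
$$
(V_d^{\vee} \otimes K) \otimes V_e = \sum_{j=1}^6 KJ_{j,d} \otimes P_{j,e}(n).
$$
\end{lem}

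\begin{proof}
By (\ref{eq.4}), any three of the $P_{j,e}(n)$ span $V_e$. Therefore the
homomorphism of free $\Q[t]$-modules
$\bigoplus_j J_{j,d} \otimes P_{j,e}(n) \to V_d^{\vee}[t] \otimes V_e$ has
image $(J'+J'') \otimes V_e$ modulo $t$. It is thus surjective modulo $t$,
and hence surjective over $K$.
\end{proof}

Let $\lambda_1,\lambda_2,\ldots$ be a recursive list of the functionals
which take the coefficient of a monomial in $x$ and $y$; say
$\lambda_{\nu} \in V_{d_{\nu}}^{\vee}$. The point of the next result is that
$N$ is allowed to depend on $n$ but not on $\nu$.

\begin{cor}\label{mo.6}
There is a computable family of finite-dimensional $\Q$-subspaces
$E_{\nu,j} \subseteq KJ_{j,d_{\nu}}$ $(\nu \geq 1,\ 1 \leq j \leq 6)$ with
the following property. For each integer $n \geq 2$, there exists $N$ such
that
$$
\lambda_{\nu} \otimes \Q[[x,y]] \subseteq
\sum_{j=1}^6 E_{\nu,j} \otimes W_j(n,N) \quad \mbox{for all } \nu.
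$$
\end{cor}

\begin{proof}
Apply Lemma \ref{mo.4} to $\lambda_{\nu}$, and set $e_{\nu} := 40\dim E$.
By Lemma \ref{mo.2}, the inclusion
\begin{equation}\label{eq.5}
\lambda_{\nu} \otimes V_e \subseteq \sum_j E_j \otimes P_{j,e}(n)
\end{equation}
holds for all $n \geq 2$ and $e > e_{\nu}$. By Lemma \ref{mo.5}, we can
enlarge the $E_j$ to finite-dimensional subspaces $E_{\nu,j}$ of
$KJ_{j,d_{\nu}}$ for which (\ref{eq.5}) also holds for the finitely many
pairs $(n,e)$ with $2 \leq n \leq \nu$ and $e \leq e_{\nu}$. Both choices
can be made by exhaustive search: the property of being balanced is
decidable by elimination theory, and each inclusion (\ref{eq.5}) is
decidable by linear algebra.

Given $n$, take $N \geq 1$ with $N \geq e_{\nu}$ for all $\nu < n$. As the
$E_{\nu,j}$ are finite-dimensional, the required inclusion can be checked
separately in each degree $e$. It follows from (\ref{eq.5}) unless $\nu < n$
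and $e \leq e_{\nu}$. In that case $V_e \subseteq W_j(n,N)$ for all $j$, and
it is enough to note that $\lambda_{\nu} \in \sum_j E_{\nu,j}$.
\end{proof}

\begin{ntn}\label{mo.7}
Choose, computably, a base $(\varepsilon_{\nu ji})_i$ of each $E_{\nu,j}$,
and attach distinct positive integers $m(\nu,j,i)$ to the triples which
occur. In the free associative ring
$\Z\langle \xi_1,\ldots,\xi_8,\iota,\kappa,\rho\rangle$, set
$\eta_{\nu ji} := \iota\kappa^{m(\nu,j,i)}\rho$. Let $\fA$ be the quotient
of this ring by the relations $\xi_7+\xi_8 = 1$ and
\begin{equation}\label{eq.6}
1 \otimes \lambda_{\nu} = \sum_{j=1}^6\sum_i
\eta_{\nu ji}\,\xi_j \otimes \varepsilon_{\nu ji} \qquad (\nu \geq 1).
\end{equation}
Here (\ref{eq.6}) stands, for each $\nu$, for the finitely many relations
obtained by taking coordinates in a $\Q$-base of $\sum_j E_{\nu,j}$ and
clearing denominators. Thus $\fA$ is a finitely generated, recursively
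presented ring. Write $\fA_{\Q} := \fA \otimes_{\Z} \Q$.
\end{ntn}

\begin{prop}\label{mo.8}
The space $\fA_{\Q}$, with the subspaces $\fA_{\Q}\xi_j$
$(1 \leq j \leq 8)$, has properties {\rm (A)} and {\rm (B)}.
\end{prop}

\begin{proof}
(A) Let $g$ be $(t,N)$-admissible, and let $a \in \fA_{\Q}$. For all large
$d$, we have $3(d-N)/5 \geq \lfloor d/2 \rfloor+1$, so that $KJ_{j,d}$
annihilates the component of degree $d$ of every series in $W_j(t,N)$.
Suppose that $d_{\nu}$ is such a $d$. Multiply (\ref{eq.6}) on the left by
$a$, and apply the $\Q$-linear map
$b \otimes \varepsilon \mapsto \varepsilon(g(b)_d)$. This gives
$\lambda_{\nu}(g(a)_d) = 0$. Hence every value of $g$ is a polynomial. By
Lemma \ref{ps.4}(ii), $g(a\xi_7) = g(a\xi_8) = 0$, and so $g(a) = 0$.

(B) Take $N$ as in Corollary \ref{mo.6}, and write $W_j := W_j(n,N)$. We
make $\Lambda := \Q[[x,y]]$ into a right $\fA_{\Q}$-module. For $j \leq 6$,
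let $\xi_j$ act as a linear projection onto $W_j$. By Lemma \ref{ps.4}(iii),
we can let $\xi_7$ and $\xi_8$ act as linear maps into $W_7$ and $W_8$ whose
sum is the identity. By Corollary \ref{mo.6}, there are linear maps
$\theta_{\nu ji} : \Lambda \to W_j$ such that
$$
\lambda_{\nu} \otimes s = \sum_{j,i}\varepsilon_{\nu ji} \otimes
\theta_{\nu ji}(s) \quad \mbox{for all } s \in \Lambda \mbox{ and all } \nu.
$$
As $\Lambda$ is infinite-dimensional, we can write
$\Lambda = \bigoplus_{m \geq 0}\Lambda_m$, with each $\Lambda_m$ a copy of
$\Lambda$. Let $\iota$ identify $\Lambda$ with $\Lambda_0$, let $\kappa$
identify each $\Lambda_m$ with $\Lambda_{m+1}$, and let $\rho$ act on
$\Lambda_{m(\nu,j,i)}$ as $\theta_{\nu ji}$ and on the other summands as
zero. Then $\eta_{\nu ji}$ acts as $\theta_{\nu ji}$, and the relations of
$\fA$ are satisfied. For any non-zero $s \in \Lambda$, the map
$a \mapsto sa$ is non-zero and $(n,N)$-admissible.
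\end{proof}

It remains to pass from rings to groups. We write $e_{ij}(r)$, for
$i \neq j$, for the elementary $4 \times 4$ matrix with $(i,j)$-th entry
$r$.

\begin{lem}\label{mo.9}
Let $G_0$ be the group generated by the $e_{ij}(r)$ with $r \in \fA$. Then
$G_0$ is finitely generated and recursively presented, and the module
$\fA^4$ of columns is finitely presented over $\Z[G_0]$. Also, each
$(\fA\xi_j)^4$ is a cyclic submodule.
\end{lem}

\begin{proof}
For distinct $i,l,j$, we have
\begin{equation}\label{eq.7}
e_{il}(r)e_{lj}(s) = e_{ij}(rs)e_{lj}(s)e_{il}(r).
\end{equation}
Let $\mathcal S$ consist of $1$ and the eleven generators of $\fA$. By
(\ref{eq.7}), the $e_{ij}(s)$ with $s \in \mathcal S$ generate $G_0$. The
words in them which represent the identity matrix can be recursively
enumerated, because $\fA$ is recursively presented. The column with entries
$\xi_j,0,0,0$ generates $(\fA\xi_j)^4$.

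Let $M$ be the $\Z[G_0]$-module with generators $v_1,\ldots,v_4$ and the
finitely many relations
$$
e_{ij}(s)v_h = v_h \quad (s \in \mathcal S,\ h \neq j), \qquad
e_{ij}(1)v_j = v_j+v_i.
$$
There is a homomorphism $M \to \fA^4$ which sends the $v_i$ to the standard
columns. We construct an inverse. By (\ref{eq.7}) with
$l \notin \{i,j,h\}$, and induction on the length of monomials, $e_{ij}(r)$
fixes $v_h$ for all $r \in \fA$ and $h \neq j$. Set
$w_{ij}(r) := e_{ij}(r)v_j-v_j$. On applying (\ref{eq.7}) to $v_j$, we get
\begin{equation}\label{eq.8}
e_{il}(r)w_{lj}(s) = w_{ij}(rs)+e_{ij}(rs)w_{lj}(s).
\end{equation}
For $s = 1$, this says that $w_{il}(r) = w_{ij}(r)$; denote the common value
by $w_i(r)$.

If $b \neq i$, then $e_{ab}(s)$ fixes $w_i(r)$: for
$j \notin \{i,a,b\}$, it commutes with $e_{ij}(r)$ and fixes $v_j$. It
follows that $w_i(r+s) = w_i(r)+e_{ij}(r)w_i(s) = w_i(r)+w_i(s)$, and that
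(\ref{eq.8}) reads $e_{il}(r)w_l(s) = w_i(rs)+w_l(s)$. Thus
$(r_i) \mapsto \sum_i w_i(r_i)$ is a $\Z[G_0]$-homomorphism
$\fA^4 \to M$. It is surjective because $w_i(1) = v_i$, and its composite
with $M \to \fA^4$ is the identity.
\end{proof}

\begin{thm}\label{mo.10}
There are a finitely presented group $G$ and a finitely presented
$\Q[G]$-module $\Pi$, with cyclic submodules $\Pi_1,\ldots,\Pi_8$, for which
properties {\rm (A)} and {\rm (B)} hold.
\end{thm}

\begin{proof}
Higman's Embedding Theorem \cite{Hig} states that every finitely generated,
recursively presented group is a subgroup of a finitely presented group. Let
$G \supseteq G_0$ be finitely presented, and set
$$
\Pi := \Q[G] \otimes_{\Z[G_0]} \fA^4, \qquad
\Pi_j := \Q[G] \otimes_{\Z[G_0]} (\fA\xi_j)^4.
$$
The finiteness assertions follow from Lemma \ref{mo.9}. As a $\Q$-space with
eight subspaces, $\Pi$ is a direct sum of copies of the one in Proposition
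\ref{mo.8}, and so inherits (A) and (B).
\end{proof}

\section{\bf The hypersurface}
\label{ex}

We can now combine the preceding sections.

\begin{thm}\label{main}
Let $k$ be a field of characteristic $0$. There are a standard graded
factorial hypersurface $R$ over $k$ and forms $a,b,c \in R$ such that
\begin{enumerate}
\item[(i)] the support of $H^3_{(a,b,c)}(R)$ has infinitely many minimal
members, and so is not closed; and
\item[(ii)] the same is true when $R$ is replaced by its localization, or
its completion, at the homogeneous maximal ideal.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Proposition \ref{pf.4}, it is enough to construct a family of systems
as in Proposition \ref{fs.2}. Let $G$, $\Pi$ and the $\Pi_j$ be as in
Theorem \ref{mo.10}, and use the notation of \S \ref{gr}. Write $\Pi$ as the
quotient of $\Q[G]^m$ by the submodule generated by
$r_1,\ldots,r_w \in \Z[G]^m$, and let $u_j \in \Z[G]^m$ represent a
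generator of $\Pi_j$. Fix $\sigma_0 \in \mathcal P$, and set
$\Gamma := \Gamma_{\sigma_0}$. Choose a finite connected subset
$\mathcal P_0$ of $\mathcal P$ which contains $\sigma_0$, and which contains
$\gamma^{-1}\sigma_0$ for every $\gamma \in G$ that occurs in one of the
$r_l$ or $u_j$.

Take the surfaces $F_1,\ldots,F_8$ of \S \ref{ps} over $K$, with $c = t$.
Let $F$ be a smooth projective surface with birational morphisms to all of
them, compatible with their morphisms to $\PP^2$. Spread $F$ and these
morphisms out over an open subset of $\Spec \Q[t]$, so that the same
properties hold on every fibre. We use the names of the points and curves of
\S \ref{ps} for their full inverse images in $F$. By \ref{fs.1}(b), this
does not change the spaces of formal sections of $\cO(N)$ along them.

Set $\mathcal X := X_G \times F$. The first unknowns of our system are
formal sections $b_{i,\sigma}$ along $\Gamma_{\sigma} \times o$, for
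$1 \leq i \leq m$ and $\sigma \in \mathcal P_0$. If
$u = (\sum_{\gamma}n_{i\gamma}\gamma)_i$ is one of the $r_l$ or $u_j$, set
$$
u(b) := \sum_{i,\gamma}n_{i\gamma}\,b_{i,\gamma^{-1}\sigma_0}.
$$
This makes sense, because all its terms are formal sections along
$\Gamma \times o$. The remaining unknowns are formal sections $s_j$ along
$\Gamma \times Y_j$ for $j \leq 6$, and $s_j'$ and $s_j''$ along
$\Gamma \times Y_j'$ and $\Gamma \times Y_j''$ for $j = 7,8$. The equations
are as follows:
\begin{enumerate}
\item[(a)] $b_{i,\sigma}$ restricts to $b_{i,\tau}$ whenever
$\tau \subseteq \sigma$ in $\mathcal P_0$;
\item[(b)] $r_l(b) = 0$ for $1 \leq l \leq w$;
\item[(c)] $s_j$ (for $j \leq 6$) and $s_j'$ (for $j = 7,8$) restrict to
$u_j(b)$ along $\Gamma \times o$;
\item[(d)] $s_7' = \pm s_7''$ along $\Gamma \times o_{\pm}$, and likewise
for $s_8'$ and $s_8''$, with $x$ and $y$ interchanged.
\end{enumerate}

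Consider a fibre, so that either $k = K$ and $c = t$, or $k = \Q$ and $c$ is
an integer. We determine the solutions in $L \boxtimes \cO(N)$, where $L$ is
a line bundle on $X_G \otimes k$ and $N \geq 1$. Write $\BB := \BB(L)$,
identified with $B(\Gamma,L)$ through the component at $\sigma_0$. Set
$D := D(o,\cO(N))$, so that $D^{\vee} = k[[x,y]]$.

By \ref{fs.1}(d) and \ref{gr.3}, a solution of (a) is the same as an
$m$-tuple of elements of $\Hom_k(D,\BB)$. A solution of (a) and (b) is
therefore a $G$-homomorphism $\beta : \Pi \to \Hom_k(D,\BB)$, and then
$u_j(b) = \beta(u_j)$.

For $j \leq 6$, let $D_j := D(Y_j,\cO(N))$. For $j = 7,8$, let $D_j$ be the
quotient of $D(Y_j',\cO(N)) \oplus D(Y_j'',\cO(N))$ obtained by transposing
the equations (\ref{eq.3}). By Lemmas \ref{ps.2} and \ref{ps.4}(i), the
natural map $D \to D_j$ has injective dual, with image $W_j(c,N)$. It is
thus surjective, and its kernel $Q_j$ has annihilator $W_j(c,N)$. By
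\ref{fs.1}(d) again, (c) and (d) can be solved if and only if $\beta(u_j)$
vanishes on $Q_j$ for all $j$, and the solution is then unique. As $u_j$
generates $\Pi_j$, we conclude that the space of solutions is
$$
\Hom_{k[G]}(\mathcal N,\BB), \quad \mbox{where} \quad
\mathcal N := (\Pi \otimes_{\Q} D)\Big/\sum_{j=1}^8 \Pi_j \otimes_{\Q} Q_j.
$$
The dual $\mathcal N^{\vee}$ is precisely the space of $(c,N)$-admissible
maps $\Pi \to k[[x,y]]$.

On the generic fibre, property (A) gives $\mathcal N = 0$ for every $N$.
Since $L \boxtimes \cO(1)$ is big when $L$ is ample, it follows from
\ref{fs.1}(c) that the system is insoluble there. On a fibre $t = n \geq 2$,
property (B) gives $\mathcal N \neq 0$ for some $N$, and Proposition
\ref{gr.4} then provides a non-zero solution in $L_0 \boxtimes \cO(N)$. Only
finitely many integers were lost when we spread out $F$. Hence the
hypotheses of Proposition \ref{fs.2} hold.

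(ii) The module $H^3_{(a,b,c)}(R)$ is graded, so that the minimal members of
its support are homogeneous. They therefore survive localization at the
homogeneous maximal ideal. By faithful flatness, the support over the
completion is the inverse image of the support over this local ring, and
maps onto it. If the former had only finitely many minimal members, their
contractions would include all the minimal members of the latter.
\end{proof}

\begin{rmk}\label{ex.2}
The number of generators in Theorem \ref{main} cannot be reduced, by the
theorem of Huneke, Katz and Marley quoted in \S \ref{in}. Nor can the
hypothesis on the characteristic be removed, by any one of \cite{K2},
\cite{HN} and \cite{KZ}. The essential use of that hypothesis is in Lemma
\ref{mo.2}. In characteristic $p$, the Frobenius map propagates the
vanishing of the class of $1/abc$ to all the classes $1/(abc)^{p^e}$. In
characteristic $0$, the Wronskian shows that each relation (\ref{eq.6})
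obstructs admissible maps in only finitely many degrees $e$.
\end{rmk}

\begin{thebibliography}{H-K-M}
\bibitem[B-M]{BM}B. Bhatt and L. Ma, \textit{Local cohomology modules with
 nonclosed support}, preprint, arXiv:2607.28096.
\bibitem[B-K-S]{BKS}M. P. Brodmann, M. Katzman and R. Y. Sharp,
 \textit{Associated primes of graded components of local cohomology
 modules}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{354} (2002), 4261--4283.
\bibitem[G-Z]{GZ}M. Gintz and W. Zhang, \textit{Koszul cohomology and
 support of local cohomology modules of complete intersections},
 arXiv:2509.22988.
\bibitem[Ha]{Ha}R. Hartshorne, \textit{Ample subvarieties of algebraic
 varieties}, Lecture Notes in Mathematics 156, Springer, Berlin, 1970.
\bibitem[Hig]{Hig}G. Higman, \textit{Subgroups of finitely presented
 groups}, Proc.\ Roy.\ Soc.\ London Ser.\ A \textbf{262} (1961), 455--475.
\bibitem[Hir]{Hir}H. Hironaka, \textit{Resolution of singularities of an
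 algebraic variety over a field of characteristic zero, I, II}, Ann.\ of
 Math.\ \textbf{79} (1964), 109--326.
\bibitem[Ho]{Ho}M. Hochster, \textit{Finiteness properties and numerical
 behavior of local cohomology}, Comm.\ Algebra \textbf{47} (2019).
\bibitem[H-N]{HN}M. Hochster and L. N\'u\~nez-Betancourt, \textit{Support of
 local cohomology modules over hypersurfaces and rings with FFRT}, Math.\
 Research Letters \textbf{24} (2017), 401--420.
\bibitem[H-K-M]{HKM}C. Huneke, D. Katz and T. Marley, \textit{On the support
 of local cohomology}, J. Algebra \textbf{322} (2009), 3194--3211.
\bibitem[K-K]{KK}M. Kapovich and J. Koll\'ar, \textit{Fundamental groups of
 links of isolated singularities}, J. Amer.\ Math.\ Soc.\ \textbf{27}
 (2014), 929--952.
\bibitem[K1]{K1}M. Katzman, \textit{An example of an infinite set of
 associated primes of a local cohomology module}, J. Algebra \textbf{252}
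 (2002), 161--166.
\bibitem[K2]{K2}M. Katzman, \textit{The support of top graded local
 cohomology modules}, arXiv:math/0312333.
\bibitem[K-Z]{KZ}M. Katzman and W. Zhang, \textit{The support of local
 cohomology modules}, arXiv:1509.01519.
\bibitem[R]{Ro}P. Roberts, \textit{A computation of local cohomology},
 Contemp.\ Math.\ \textbf{159} (1994), 351--356.
\bibitem[S-V]{SV}T. Schmitt and W. Vogel, \textit{Note on set-theoretic
 intersections of subvarieties of projective space}, Math.\ Ann.\
 \textbf{245} (1979), 247--253.
\bibitem[Si]{Si}A. K. Singh, \textit{$p$-torsion elements in local
 cohomology modules}, Math.\ Research Letters \textbf{7} (2000), 165--176.
\bibitem[W]{Wa}U. Walther, \textit{Algorithmic computation of local
 cohomology modules and the local cohomological dimension of algebraic
 varieties}, J. Pure Appl.\ Algebra \textbf{139} (1999), 303--321.
\end{thebibliography}
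\end{document}
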